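\documentclass{amsart}
\usepackage{amssymb, mathtools, array, booktabs, enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\spos}{\succeq_s 0}
\DeclareMathOperator{\tail}{tail}

\title{Schur positivity of double brooms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B_m$ be the tree obtained from a path of length $m$ by attaching two
leaves to each end. We prove that $B_m$ is Schur positive whenever $m$ is odd.
This confirms a conjecture posed by D.G.L.~Wang and M.M.Y.~Wang in 2021, and it
supplies the case missing from their classification of Schur-positive double
brooms. For even $m$ we find all negative Schur coefficients of $B_m$: there
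are two when $m=2$, and exactly one, equal to $-1$, when $m\ge4$. The proof
treats both parities in a single induction with correction terms, adapting a
method that D.G.L.~Wang and W.Z.Y.~Wang introduced for three-legged spiders.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

The \emph{chromatic symmetric function} of a finite simple graph $G$, defined
by Stanley~\cite{Sta95}, is
\[
X_G=\sum_{\kappa}\prod_{v\in V(G)}x_{\kappa(v)},
\]
with $\kappa$ running through the proper colorings $V(G)\to\{1,2,\dots\}$. One
calls $G$ \emph{Schur positive} when no Schur coefficient of $X_G$ is negative,
and \emph{$e$-positive} when the same is true in the elementary basis. The
second property implies the first. The notation $F\spos$ means that a symmetric
function $F$ is Schur positive.

Two general conjectures about these properties have recently been decided.
Hikita~\cite{Hik24} established the Stanley--Stembridge conjecture, so unit
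interval graphs are $e$-positive. The conjecture of Gasharov and
Stanley~\cite{Sta98} that claw-free graphs are Schur positive was refuted by
Matherne and Morales~\cite{MM26} and by Prajapati~\cite{Pra26}. Neither
conjecture covers a tree other than a path, because every such tree contains an
induced claw. The study of positivity for trees was taken up by Dahlberg, She,
and van Willigenburg~\cite{DSW20}.

Most Schur-positivity theorems for trees concern a single branch vertex. Write
$S(a,b,c)$ for the spider with legs of lengths $a,b,c$. D.G.L.~Wang and
M.M.Y.~Wang~\cite{WW23} settled the families $S(a,1,1)$ and $S(a,3,1)$, and
Thibon and Wang~\cite{TW23} settled $S(a,2,1)$ and $S(a,4,1)$. D.G.L.~Wang and
W.Z.Y.~Wang then handled $S(a,b,2)$ in~\cite{WW26a} and all three-legged
spiders in~\cite{WW26b}.

The simplest trees with two branch vertices are the \emph{double brooms}. Such
a tree consists of a path with $m\ge1$ edges, its \emph{handle}, together with
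$l\ge2$ leaves attached to one end and $l'\ge2$ leaves attached to the other.
The Schur-positive double brooms with $\max(l,l')\ge3$ were determined
in~\cite{WW23}. We denote the double broom with $l=l'=2$ by $B_m$; it has $m+5$
vertices. If $m$ is even, then the color classes of $B_m$ differ in size by
three, which rules out Schur positivity~\cite{WW20}. For odd $m$, Schur
positivity was conjectured in~\cite[Conj.~5.4]{WW23}, as the statement that
would complete the classification of double brooms. We prove this conjecture.

\begin{theorem}[Classification]\label{thm:main}
Let $m\ge1$. The double broom $B_m$ is Schur positive if and only if $m$ is
odd.
\end{theorem}

A connected $e$-positive graph of even order has a perfect
matching~\cite{DSW20}. By the classification in~\cite{WW26b}, so does every
Schur-positive three-legged spider of even order. Two branch vertices are
enough to change this.

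\begin{corollary}\label{cor:matching}
For every even $n\ge6$, some tree on $n$ vertices is Schur positive and has no
perfect matching.
\end{corollary}

\begin{proof}
Take $B_{n-5}$. It is Schur positive by Theorem~\ref{thm:main}, and two of its
leaves have the same neighbor.
\end{proof}

In particular, Theorem~\ref{thm:main} cannot be obtained from an $e$-positive
expansion. We deduce it from a sharper statement that covers both parities. The
\emph{tail} of a partition $\lambda$ is
$\tail(\lambda)=\lambda_3+\lambda_4+\cdots$.

\begin{theorem}\label{thm:refined}
Let $m\ge1$ and $n=m+5$. Then $X_{B_m}=Q_n+H_n$, where
\begin{align*}
Q_{2h}&=2s_{hh}+(2h-4)s_{(h+1)(h-2)1}+6s_{h(h-1)1},\\
Q_{2h+1}&=s_{(h+2)(h-1)}-s_{(h+1)h}+(h-2)s_{(h+2)(h-2)1}
+7s_{(h+1)(h-1)1}+(3h-11)s_{hh1},
\end{align*}
and $H_n$ is a nonnegative combination of Schur functions $s_\lambda$ with
$\tail(\lambda)\ge2$. Consequently, for even $m\ge4$ the only negative Schur
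coefficient of $X_{B_m}$ is $[s_{(h+1)h}]X_{B_m}=-1$, where $h=m/2+2$. The
negative coefficients of $X_{B_2}$ are $[s_{43}]X_{B_2}=-1$ and
$[s_{331}]X_{B_2}=-2$.
\end{theorem}

The method comes from~\cite{WW26b}. There a recurrence with $e$-positive
coefficients links Schur-positive spiders to smaller spiders that are not Schur
positive, and the induction succeeds once explicit correction terms are carried
along. We follow the form that this idea takes in~\cite[\S4.2]{WW26b}, where
the correction is the part of the Schur expansion with tail at most one. The
terms \emph{boundary part} and \emph{seed} are taken from that paper. For
double brooms, each end of the handle contributes a factor to the inhomogeneous
term of the recurrence, and the unbalanced trees $B_2,B_4,\dots$ contribute an
infinite family of negative terms. We show that the boundary parts of the two
parities together compensate for all negative contributions. No positivity
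theorem of~\cite{WW26b} is assumed. We do not treat trees with two branch
vertices and longer legs.

Section~\ref{sec:pre} recalls the facts that we use and gives a
vertex-deletion formula for Schur coefficients with tail one.
Section~\ref{sec:rec} derives the recurrence, and Section~\ref{sec:critical}
computes the boundary parts. Section~\ref{sec:bounds} bounds the remaining
terms and proves Theorems~\ref{thm:main} and~\ref{thm:refined}.

\section{Preliminaries}\label{sec:pre}

Our reference for symmetric functions is Macdonald~\cite[Ch.~I]{Mac95}.
Partitions are written as words or as tuples, with exponents for repeated
parts, and $[s_\lambda]F$ is the coefficient of $s_\lambda$ in the Schur
expansion of $F$. A skew shape is a \emph{vertical strip} if no two of its
cells share a row.

\begin{proposition}[Pieri's rule]\label{prop:pieri}
For a partition $\mu$ and an integer $i\ge0$, the product $e_is_\mu$ is the sum
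of $s_\lambda$ over all $\lambda\supseteq\mu$ for which $\lambda/\mu$ is a
vertical strip with $i$ cells.
\end{proposition}

Thus multiplication by $e_i$ preserves Schur positivity. It also preserves the
span of the functions $s_\lambda$ with $\tail(\lambda)\ge2$.

Let $X_n$ be the chromatic symmetric function of the path on $n$ vertices, with
$X_0=1$. Its generating function appears in~\cite[Prop.~5.3]{Sta95}.

\begin{proposition}[Stanley]\label{prop:path}
Put $E(z)=\sum_{i\ge0}e_iz^i$ and $D(z)=1-\sum_{i\ge2}(i-1)e_iz^i$. Then
$\sum_{n\ge0}X_nz^n=E(z)/D(z)$.
\end{proposition}

In particular,
\begin{equation}\label{eq:small-paths}
\begin{gathered}
X_1=e_1,\qquad X_2=2e_2,\qquad X_3=3e_3+e_{21},\\
X_4=4e_4+2e_{31}+2e_{22},\qquad X_5=5e_5+3e_{41}+7e_{32}+e_{221}.
\end{gathered}
\end{equation}

For a symmetric function $F$, let $\overline F=F(t,t^{-1},0,0,\dots)$. For
$d\ge0$, put
\[
\chi_d=t^d+t^{d-2}+\dots+t^{-d}
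\quad\text{and}\quad
c_d=t^d+t^{-d}.
\]
The Laurent polynomials $\chi_d$ are linearly independent, and
$\overline{s_{pq}}=\chi_{p-q}$. A tree $T$ has exactly two proper colorings
with the colors $1$ and $2$. Hence $\overline{X_T}=c_d$, where $d$ is the
difference between the sizes of its color classes. We call $d$ the
\emph{imbalance} of $T$.

\begin{lemma}\label{lem:deletion}
Let $G$ be a graph with $n$ vertices and at least one edge. Then $[s_n]X_G=0$,
and
\begin{align}
\sum_{p+q=n}\bigl([s_{pq}]X_G\bigr)\chi_{p-q}
&=\overline{X_G},\label{eq:tail0}\\
\sum_{p+q=n-1}\bigl([s_{pq1}]X_G\bigr)\chi_{p-q}
&=\sum_{v\in V(G)}\overline{X_{G-v}}-\chi_1\overline{X_G},\label{eq:tail1}
\end{align}
where $p\ge q\ge1$ in both sums on the left.
\end{lemma}

\begin{proof}
No proper coloring of $G$ uses only one color, so $[s_n]X_G=0$.
Equation~\eqref{eq:tail0} follows because $\overline{s_\lambda}=0$ when
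$\lambda$ has more than two parts.

For~\eqref{eq:tail1}, we compute the coefficient of $y$ in
$X_G(t,t^{-1},y,0,\dots)$ in two ways. It counts the colorings in which exactly
one vertex has the third color, so it equals $\sum_v\overline{X_{G-v}}$. On the
other hand, the coefficient of $y$ in $s_\lambda(t,t^{-1},y)$ is the sum of
$\overline{s_\mu}$ over the partitions $\mu$ obtained from $\lambda$ by
removing one cell. For $\lambda=(p,q)$ with $q\ge1$, this sum is
\[
\chi_{p-q-1}+\chi_{p-q+1}=\chi_1\chi_{p-q},
\]
where $\chi_{-1}=0$. The sum is $\chi_{p-q}$ for $\lambda=(p,q,1)$, and it is
zero when $\tail(\lambda)\ge2$. Comparing the two computations and
using~\eqref{eq:tail0} gives~\eqref{eq:tail1}.
\end{proof}

\section{A two-ended master recurrence}\label{sec:rec}

We begin by expressing a pair of leaves through pendant paths. The identity
below is a case of the triple-deletion formula of Orellana and
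Scott~\cite{OS14}; we give a direct proof. For a rooted graph $G$, let $G^j$ be
the result of attaching a path with $j$ edges to the root, and let $G^\vee$ be
the result of attaching two leaves to the root.

\begin{lemma}\label{lem:cherry}
Every rooted graph $G$ satisfies $X_{G^\vee}=X_{G^2}+e_1X_{G^1}-2e_2X_G$.
\end{lemma}

\begin{proof}
Fix a proper coloring of $G$, and let $x$ be the variable of the color of the
root. The proper extensions of this coloring to $G^1$, $G^2$, and $G^\vee$
multiply its weight by $e_1-x$, by $2e_2-x(e_1-x)$, and by $(e_1-x)^2$,
respectively. The lemma now follows from
\[
(e_1-x)^2=\bigl(2e_2-x(e_1-x)\bigr)+e_1(e_1-x)-2e_2.\qedhere
\]
\end{proof}

Define symmetric functions $\pi_k$ and $F_n$ by
\begin{equation}\label{eq:def-F}
\sum_{k\ge0}\pi_kz^k=(1+e_1z-2e_2z^2)^2
\quad\text{and}\quad
F_n=\sum_{k=0}^{n}\pi_kX_{n-k}.
\end{equation}
Then $\pi_k=0$ for $k\ge5$, while
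\begin{equation}\label{eq:pi}
\begin{gathered}
\pi_0=1,\qquad \pi_1=2s_1,\qquad \pi_2=e_1^2-4e_2=s_2-3s_{11},\\
\pi_3=-4e_{21}=-4s_{21}-4s_{111},\qquad
\pi_4=4e_{22}=4s_{22}+4s_{211}+4s_{1^4}.
\end{gathered}
\end{equation}
The next proposition plays the role of the master recurrence
of~\cite[Prop.~3.1]{WW26b}.

\begin{proposition}[Two-ended master recurrence]\label{prop:master}
For $n\ge6$, we have $F_n=X_{B_{n-5}}$ and
\[
F_n=\sum_{k=0}^{4}e_{n-k}\pi_k+\sum_{k=0}^{n-2}(n-k-1)e_{n-k}F_k.
\]
\end{proposition}

\begin{proof}
The handle of $B_{n-5}$ has $n-4\ge2$ vertices. Apply Lemma~\ref{lem:cherry} at
one of its ends, and then at the other end in each of the three resulting
graphs. All nine graphs so obtained are paths, and we get
$X_{B_{n-5}}=\sum_{k=0}^4\pi_kX_{n-k}=F_n$. By Proposition~\ref{prop:path},
\[
D(z)\sum_{n\ge0}F_nz^n=E(z)\sum_{k=0}^4\pi_kz^k.
\]
The recurrence is the coefficient of $z^n$ in this identity.
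\end{proof}

The recurrence also involves $F_0,\dots,F_5$. Substituting
\eqref{eq:small-paths} and~\eqref{eq:pi} into~\eqref{eq:def-F} and applying
Pieri's rule, we find
\begin{equation}\label{eq:initial}
\begin{aligned}
F_0&=1,\qquad F_1=3s_1,\qquad F_2=3e_{11}-2e_2=3s_2+s_{11},\\
F_3&=e_{111}-3e_{21}+3e_3=s_3-s_{21}+s_{111},\\
F_4&=-2e_{22}+8e_{31}+4e_4=-2s_{22}+6s_{211}+10s_{1^4},\\
F_5&=e_{2111}-3e_{221}+7e_{311}-5e_{32}+11e_{41}+5e_5\\
&=s_{41}-s_{32}+7s_{311}-s_{221}+17s_{21^3}+16s_{1^5}.
\end{aligned}
\end{equation}

\section{Critical coefficients of double brooms}\label{sec:critical}

For $n\ge0$, the \emph{boundary part} of $F_n$ and the corresponding
\emph{remainder} are
\[
Q_n=\sum_{\lambda\vdash n,\ \tail(\lambda)\le1}
\bigl([s_\lambda]F_n\bigr)s_\lambda
\quad\text{and}\quad
H_n=F_n-Q_n.
\]
In this section we show that for $n\ge6$ this $Q_n$ is the function displayed
in Theorem~\ref{thm:refined}. For all integers $p\ge q\ge1$, define $u(p,q)$
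and $w(p,q)$ by Table~\ref{tab:uw}.

\begin{table}[htbp]
\centering
\caption{The numbers $u(p,q)$ and $w(p,q)$.}\label{tab:uw}
\begin{tabular}{*{7}{>{$}c<{$}}}
\toprule
p-q & 0 & 1 & 2 & 3 & 4 & \ge5\\
\midrule
u(p,q) & 2 & -1 & 0 & 1 & 0 & 0\\
w(p,q) & 3q-11 & 6 & 7 & 2q & q & 0\\
\bottomrule
\end{tabular}
\end{table}

\begin{proposition}\label{prop:boundary}
For $n\ge6$,
\[
Q_n=\sum_{p+q=n}u(p,q)s_{pq}+\sum_{p+q=n-1}w(p,q)s_{pq1},
\]
where $p\ge q\ge1$ in both sums.
\end{proposition}

\begin{proof}
Let $m=n-5$. We apply Lemma~\ref{lem:deletion} to $B_m$. The subtree formed by
one branch vertex, its two leaves, and the next $j$ vertices of the handle,
where $0\le j\le m-1$, has color classes of sizes $2+\lceil j/2\rceil$ and
$1+\lfloor j/2\rfloor$. Its imbalance is therefore $1$ for even $j$ and $2$ for
odd $j$. Deleting an inner vertex of the handle leaves two such subtrees, with
parameters $j$ and $m-2-j$ for some $0\le j\le m-2$. Deleting a branch vertex
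leaves two isolated vertices and one such subtree with parameter $m-1$. The
resulting values of $\overline{X_{B_m-v}}$ are collected in
Table~\ref{tab:deletion}.

\begin{table}[htbp]
\centering
\caption{The vertex-deleted subgraphs of $B_m$.}\label{tab:deletion}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{ll>{$}c<{$}>{$}l<{$}}
\toprule
$m$ & Vertex $v$ & \text{Number} & \overline{X_{B_m-v}}\\
\midrule
odd & inner & m-1 & c_1c_2=\chi_3\\
 & branch & 2 & c_1^3=\chi_3+2\chi_1\\
 & leaf & 4 & c_1=\chi_1\\
\midrule
even & inner, $j$ even & m/2 & c_1^2=\chi_2+\chi_0\\
 & inner, $j$ odd & m/2-1 & c_2^2=\chi_4-\chi_2+2\chi_0\\
 & branch & 2 & c_1^2c_2=\chi_4+\chi_2\\
 & leaf & 4 & c_2=\chi_2-\chi_0\\
\bottomrule
\end{tabular}
\end{table}

Suppose that $n=2h$, so that $m=2h-5$ is odd. Then $B_m$ has imbalance $0$, and
$\overline{X_{B_m}}=2\chi_0$. The right side of~\eqref{eq:tail1} is
\[
(m+1)\chi_3+8\chi_1-2\chi_1=(2h-4)\chi_3+6\chi_1.
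\]

Suppose that $n=2h+1$, so that $m=2h-4$ is even. Then $B_m$ has imbalance $3$.
Hence $\overline{X_{B_m}}=\chi_3-\chi_1$ and
$\chi_1\overline{X_{B_m}}=\chi_4-\chi_0$. The right side of~\eqref{eq:tail1} is
\[
\Bigl(\frac m2+1\Bigr)\chi_4+7\chi_2+\Bigl(\frac{3m}2-6\Bigr)\chi_0
-(\chi_4-\chi_0)
=(h-2)\chi_4+7\chi_2+(3h-11)\chi_0.
\]
In both cases, comparing the coefficients of each $\chi_d$
in~\eqref{eq:tail0} and~\eqref{eq:tail1} gives the entries of
Table~\ref{tab:uw}.
\end{proof}

\section{Schur bounds and completion of the classification}\label{sec:bounds}

It remains to show that $H_n\spos$. Fix $n\ge6$. Writing $F_k=Q_k+H_k$ in
Proposition~\ref{prop:master} gives
\begin{equation}\label{eq:remainder}
H_n=G_n+\sum_{k=0}^{n-2}(n-k-1)e_{n-k}H_k,
\end{equation}
where
\begin{equation}\label{eq:G}
G_n=-Q_n+\sum_{k=0}^{n-1}e_{n-k}S_k
\quad\text{and}\quad
S_k=\pi_k+(n-k-1)Q_k.
\end{equation}
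Here $S_{n-1}=0$, and we suppress the dependence of $S_k$ on $n$. The aim of
this section is the following bound.

\begin{proposition}\label{prop:forcing}
For every $n\ge6$, we have $G_n\spos$.
\end{proposition}

By \eqref{eq:pi} and~\eqref{eq:initial},
\begin{equation}\label{eq:seeds}
\begin{aligned}
S_0&=n,\qquad S_1=(3n-4)s_1,\qquad S_2=(3n-8)s_2+(n-6)s_{11},\\
S_3&=(n-4)s_3-ns_{21}+(n-8)s_{111},\\
S_4&=(14-2n)s_{22}+(6n-26)s_{211}+4s_{1^4},\\
S_5&=(n-6)(s_{41}-s_{32}+7s_{311}-s_{221}).
\end{aligned}
\end{equation}
For $6\le k\le n-1$, the function $S_k=(n-k-1)Q_k$ is given by
Proposition~\ref{prop:boundary}. For a partition $\mu$ of size less than $n$,
put
\[
\sigma(\mu)=[s_\mu]S_{|\mu|},
\]
and call $\mu$ a \emph{seed} if $\sigma(\mu)\ne0$. The only seed with tail at
least $2$ is $1^4$.

We first locate the coefficients of $G_n$ that could be negative.

\begin{lemma}\label{lem:locate}
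Let $\lambda\vdash n$. If $\tail(\lambda)\le1$, then $[s_\lambda]G_n=0$. If
$\tail(\lambda)\ge2$, then
\begin{equation}\label{eq:seed-sum}
[s_\lambda]G_n=\sum_\mu\sigma(\mu),
\end{equation}
summed over all $\mu\subsetneq\lambda$ such that $\lambda/\mu$ is a vertical
strip. This sum has no negative term unless one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For some $b\ge2$, either $\lambda=(a,a,1^b)$ with $a\ge3$, or
$\lambda=(a+1,a,1^b)$ or $\lambda=(a+2,a,1^b)$ with $a\ge2$.
\item The parts of $\lambda$ larger than $1$ form one of the partitions
\[
\emptyset,\quad 2,\quad 22,\quad 222,\quad 3,\quad
322,\quad 332,\quad 432,\quad 442.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Each $H_k$ lies in the span of the Schur functions with tail at least $2$. By
Pieri's rule and~\eqref{eq:remainder}, so does $G_n$. This proves the first
assertion. When $\tail(\lambda)\ge2$, the term $-Q_n$ in~\eqref{eq:G}
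contributes nothing to $[s_\lambda]G_n$, and Pieri's rule
gives~\eqref{eq:seed-sum}.

By \eqref{eq:seeds} and Table~\ref{tab:uw}, a seed with $\sigma(\mu)<0$ is one
of
\[
111,\quad 21,\quad 22,\quad 221,\quad 331,\quad
(a+1,a)\ \text{with $a\ge2$}.
\]
Adding a vertical strip lengthens each row by at most one, and every new row
has length one. From $111$ we reach only the shapes $2^j1^{n-2j}$ with $j\le3$.
From the other five kinds of seeds we reach shapes whose first two rows are,
respectively, in the sets
\begin{gather*}
\{21,22,31,32\},\qquad \{22,32,33\},\qquad \{22,32,33\},\qquad
\{33,43,44\},\\
\{(a+1,a),\,(a+1,a+1),\,(a+2,a),\,(a+2,a+1)\}.
\end{gather*}
All later rows have length one, except that the third row may have length two
if the seed is $221$ or $331$. Every such shape with tail at least $2$ occurs
in (i) or~(ii).
\end{proof}

For the shapes in (i), the seeds can be grouped in pairs $(p,q)$ and $(p,q,1)$.
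Some small seeds do not follow the pattern of Table~\ref{tab:uw}, but the
deviations cancel within each pair.

\begin{lemma}\label{lem:pair}
Let $p\ge q\ge1$, with $p\ge2$ and $p+q\le n-2$. Then
\[
\sigma(p,q)+\sigma(p,q,1)=(n-p-q-1)\,u(p,q)+(n-p-q-2)\,w(p,q).
\]
\end{lemma}

\begin{proof}
For $p+q\ge6$ this is Proposition~\ref{prop:boundary}. For $p+q=5$ it follows
from that proposition together with $\sigma(41)=n-6$ and $\sigma(32)=-(n-6)$.
The remaining pairs are $(2,1)$, $(2,2)$, and $(3,1)$. For these,
\eqref{eq:seeds} gives
\begin{align*}
\sigma(21)+\sigma(211)&=5n-26=-(n-4)+6(n-5),\\
\sigma(22)+\sigma(221)&=20-3n=2(n-5)-5(n-6),\\
\sigma(31)+\sigma(311)&=7(n-6),
\end{align*}
in agreement with Table~\ref{tab:uw}.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $\lambda\vdash n$ be one of the shapes in
Lemma~\textup{\ref{lem:locate}(i)}. Then
\[
[s_\lambda]G_n=
\begin{dcases*}
(6a-16)(b-1), & if $\lambda=(a,a,1^b)$,\\
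(3a+8)(b-1), & if $\lambda=(a+1,a,1^b)$,\\
(2a+18)(b-1), & if $\lambda=(a+2,a,1^b)$.
\end{dcases*}
\]
In particular, $[s_\lambda]G_n>0$.
\end{lemma}

\begin{proof}
We have $\lambda_1\ge3$ and $\lambda_2\ge2$. Hence the seed $1^4$ does not
occur in~\eqref{eq:seed-sum}, and it suffices to sum over the partitions
$(p,q)$ and $(p,q,1)$ with
\[
p\in\{\lambda_1-1,\lambda_1\},\qquad
q\in\{\lambda_2-1,\lambda_2\},\qquad p\ge q.
\]
Each such pair $(p,q)$ satisfies the hypotheses of Lemma~\ref{lem:pair}. With
$r=\lambda_1+\lambda_2-p-q$, its contribution is
\[
(b+r-1)\,u(p,q)+(b+r-2)\,w(p,q).
\]
These numbers are listed in Table~\ref{tab:generic}, and the column sums are
the three stated products. The first product is positive because $a\ge3$ in
that case, and the other two are positive as well.
\end{proof}

\begin{table}[htbp]
\centering
\small
\caption{Contributions of the pairs $(p,q)$ in Lemma~\ref{lem:generic}.}
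\label{tab:generic}
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{>{$}l<{$}*{3}{>{$}c<{$}}}
\toprule
(p,q) & \lambda=(a,a,1^b) & \lambda=(a+1,a,1^b) & \lambda=(a+2,a,1^b)\\
\midrule
(a-1,a-1) & 2(b+1)+(3a-14)b & &\\
(a,a-1) & 5b-6 & 5b-1 &\\
(a,a) & 2(b-1)+(3a-11)(b-2) & 2b+(3a-11)(b-1) &\\
(a+1,a-1) & & 7(b-1) & 7b\\
(a+1,a) & & 5b-11 & 5b-6\\
(a+2,a-1) & & & b+2(a-1)(b-1)\\
(a+2,a) & & & 7(b-2)\\
\bottomrule
\end{tabular}
\end{table}

The nine families in Lemma~\ref{lem:locate}(ii) are treated directly.

\begin{lemma}\label{lem:narrow}
If $\lambda\vdash n$ is one of the shapes in
Lemma~\textup{\ref{lem:locate}(ii)}, then $[s_\lambda]G_n>0$.
\end{lemma}

\begin{proof}
Besides the values in~\eqref{eq:seeds}, we use the following values from
Proposition~\ref{prop:boundary}:
\begin{gather*}
\sigma(321)=6(n-7),\qquad \sigma(331)=-2(n-8),\qquad \sigma(421)=7(n-8),\\
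\sigma(431)=6(n-9),\qquad \sigma(441)=n-10.
\end{gather*}
For each shape $\lambda$, Table~\ref{tab:narrow} lists every partition $\mu$
that can give a nonzero term of~\eqref{eq:seed-sum}, and then the value of that
sum. Each value is positive in the indicated range, which consists of all
$n\ge6$ for which the shape exists.
\end{proof}

\begin{table}[htbp]
\centering
\caption{The coefficients in Lemma~\ref{lem:narrow}.}\label{tab:narrow}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{*{4}{>{$}l<{$}}}
\toprule
\lambda & \text{Range} & \text{Partitions }\mu & [s_\lambda]G_n\\
\midrule
(1^n) & n\ge6 & \emptyset,\ 1,\ 11,\ 111,\ 1^4 & 6n-14\\
(2,1^{n-2}) & n\ge6 & 1,\ 11,\ 111,\ 1^4,\ 2,\ 21,\ 211 & 13n-48\\
(2,2,1^{n-4}) & n\ge6 & 11,\ 111,\ 1^4,\ 21,\ 211,\ 22,\ 221 & 4n-16\\
(2,2,2) & n=6 & 111,\ 211,\ 221 & 8\\
(2,2,2,1^{n-6}) & n\ge7 & 111,\ 1^4,\ 211,\ 221 & 6n-24\\
(3,1^{n-3}) & n\ge6 & 2,\ 21,\ 211,\ 3,\ 311 & 16n-80\\
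(3,2,2,1^{n-7}) & n\ge7 & 211,\ 221,\ 311,\ 321 & 18n-104\\
(3,3,2,1^{n-8}) & n\ge8 & 221,\ 321,\ 331 & 3n-20\\
(4,3,2,1^{n-9}) & n\ge9 & 321,\ 331,\ 421,\ 431 & 17n-136\\
(4,4,2,1^{n-10}) & n\ge10 & 331,\ 431,\ 441 & 5n-48\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Proposition~\ref{prop:forcing}]
By Lemma~\ref{lem:locate}, a negative Schur coefficient of $G_n$ would be
indexed by a shape in (i) or (ii) of that lemma. Lemmas~\ref{lem:generic}
and~\ref{lem:narrow} exclude both possibilities.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
By Proposition~\ref{prop:master}, $X_{B_m}=F_n=Q_n+H_n$. The formulas for
$Q_{2h}$ and $Q_{2h+1}$ restate Proposition~\ref{prop:boundary}, and by
definition $H_n$ involves only shapes with tail at least $2$.

We prove $H_n\spos$ by induction on $n$, for both parities at once.
By~\eqref{eq:initial},
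\[
H_0=H_1=H_2=H_3=0,\qquad H_4=10s_{1^4},\qquad H_5=17s_{21^3}+16s_{1^5}.
\]
Let $n\ge6$. In~\eqref{eq:remainder}, the term $G_n$ is Schur positive by
Proposition~\ref{prop:forcing}. Each term $(n-k-1)e_{n-k}H_k$ is Schur positive
by the induction hypothesis and Pieri's rule. Hence $H_n\spos$.

It follows that the negative Schur coefficients of $X_{B_m}$ are exactly those
of $Q_n$. For even $m$ we have $n=2h+1$ with $h=m/2+2\ge3$. The coefficient of
$s_{(h+1)h}$ is $-1$. The only other coefficient of $Q_{2h+1}$ that can be
negative is $3h-11$. It equals $-2$ for $m=2$ and is positive for $m\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m$ is odd, then $m+5=2h$ with $h\ge3$. All three coefficients of $Q_{2h}$
are then positive, so $X_{B_m}\spos$ by Theorem~\ref{thm:refined}. If $m$ is
even, the same theorem exhibits a negative Schur coefficient.
\end{proof}

For example, \eqref{eq:remainder} gives $H_6=G_6+e_2H_4$, and
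Table~\ref{tab:narrow} yields
\[
X_{B_1}=2s_{411}+2s_{33}+6s_{321}+16s_{31^3}+8s_{222}
+18s_{2^21^2}+40s_{21^4}+32s_{1^6}.
\]
The coefficient of $x_1\cdots x_6$ on the right is
$20+10+96+160+40+162+200+32=6!$, as it must be.

\section{Disclosure of artificial intelligence use}

The arguments and the text of this paper were produced by an AI system. No
computer algebra was used, and each calculation can be repeated by hand from
the displayed formulas.

\end{document}
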